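\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\onehalfspacing

\title[The Limits of Immunity to Strategic Admissions]{How Immune to Strategic Admissions Can a Constrained School Choice Mechanism Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many school districts let students list only $k$ schools. Bonkoungou and Nesterov showed that the constrained Gale-Shapley mechanism is more immune to strategic admissions than the rules it replaced. We compare it with all mechanisms that use lists of length $k$ and reject no one from an undersubscribed school. Among those that respect priorities in a minimal sense, it is the most immune. Without that requirement it is not, and we determine exactly how much immunity is attainable. A mechanism can make admission to a prescribed set of schools strategy-proof for each student if and only if every $k$ schools have enough seats for all students whose prescribed sets reach outside them. This identifies all mechanisms whose immunity cannot be improved. With equal capacities and more than $k(k+1)$ schools, everything attainable is attained by a mechanism that is Pareto efficient for the submitted lists.
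\end{abstract}

\maketitle

\section{Introduction}

School admissions in Chicago, England and Ghana have been reformed to reduce the role of strategy. The new rules are versions of the Gale-Shapley mechanism, but they still limit the number of schools that a student may list, and so they can still be manipulated \citep{ps2013}.

\citet{bn2020,bn2021} proposed a way to measure what the reforms achieved. Say that a student is \textit{protected} at a school if no profitable misreport ever places him there. A mechanism is more \textit{immune to strategic admissions} than another if it protects every student at a larger set of schools. Their main theorems state that the Gale-Shapley mechanism with lists of length $k$, written $GS^k$, is more immune than the First-Preference-First mechanism with lists of the same length, and more immune than Gale-Shapley with shorter lists.

Did the reforms go as far as they could? A district that is committed to lists of length $k$ would like to know the most protection that any rule can offer, and whether $GS^k$ offers it. We answer these questions for all mechanisms that assign students only to listed schools and reject no one from an undersubscribed school.

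First, $GS^k$ is the most immune mechanism that respects priorities in a minimal sense: a student who is outranked by every other applicant at every school must not keep anyone out of a first choice (Theorem \ref{th-priority}).

Our main result makes no assumption about priorities. Suppose that the district wants to protect each student $i$ at a set of schools $B_i$. \textbf{This is possible if and only if, for every set $T$ of $k$ schools, the number of students with $B_i\not\subseteq T$ is at most the number of seats in $T$} (Theorem \ref{th-frontier}). As a consequence we obtain an exact test of whether the immunity of a given mechanism can be improved. The constrained serial dictatorship adopted in Chicago always passes the test. With school-specific priorities, $GS^k$ can fail it.

The mechanism behind Theorem \ref{th-frontier} may waste seats. A second construction is Pareto efficient for the submitted lists, and it works whenever the protected students are fewer than the seats of the $k+1$ smallest schools (Theorem \ref{th-efficient}). This proviso holds automatically when capacities are equal and there are more than $k(k+1)$ schools. We do not know whether waste can be avoided in all remaining cases.

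\subsection*{Illustrative Example}
There are nine students, who may list two schools each. School $a$ has one seat, and schools $c_1,\dots,c_4$ have two seats each.

Suppose that each school gives top priority to as many local students as it has seats, and that each student is local to one school. Then $GS^2$ protects no one anywhere. A student's two favorite schools may be filled by their locals, and he then gains by listing a third school that nobody wants. By Theorem \ref{th-priority}, no mechanism that minimally respects these priorities does better.

A serial dictatorship ignores these priorities and does better. It protects the first three students at every school and the fourth student at $a$.

Now suppose that the district wants to treat students $1,\dots,4$ alike and to protect each student $i\le4$ at $a$ and at $c_i$. No choice of priorities lets $GS^2$ do this. Indeed, choose $i\le 4$ so that the top student at $a$ is not one of the other three. If the top student lists $a$, and those three list $a$ and $c_i$, then one of the three, say $j$, is unmatched and could have obtained $c_j$.

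The following rule does it. The students choose in the order $1,\dots,9$, with one exception: if for some $i\le4$ the other three of the first four would by themselves fill both $a$ and $c_i$, then $i$ chooses fourth. The order now depends on the reports, but the proof of Theorem \ref{th-efficient} shows that all four students are protected as required.

\medskip

The closest earlier work ranks given mechanisms or families of mechanisms. \citet{dv2021} characterize dominant strategies under $GS^k$ by means of \textit{safe sets}, a notion that we borrow. Their comparisons include the Boston and application-rejection mechanisms and mechanisms that Pareto dominate Gale-Shapley. \citet{nrr2024} introduce \textit{robustness}, which strengthens both that criterion and immunity by holding the student's own preferences fixed, and they show that the known rankings survive. Theorem \ref{th-priority} holds for robustness too. Its proof adapts the construction of \citet{bn2020}, and what it adds is the single weak axiom under which that construction works. To our knowledge, Theorems \ref{th-frontier} and \ref{th-efficient} have no counterpart in this literature. The mechanism in Theorem \ref{th-efficient} reruns an algorithm along a fixed sequence of markets until a stopping condition is met. This device is taken from \citet{ft2017}, who remove seats one at a time, whereas we add students.

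Section 2 sets up the model and Section 3 states the main results. Section 4 applies them to Gale-Shapley, Section 5 treats the equilibrium version of immunity, and Section 6 concludes. The theorems are proved in the appendix.

\section{Model}

We use the school choice model of \citet{as2003}, with constrained lists as in \citet{hk2009}. The sets $I$ of students and $S$ of schools are finite. Student $i$ has a strict preference relation $P_i$ on $S\cup\{\emptyset\}$, where $\emptyset$ means being unmatched, and he finds $s$ \textbf{acceptable} if $s\mathrel{P_i}\emptyset$. School $s$ has $q_s\ge1$ seats and a strict priority order $\succ_s$ on $I$. The pair $(\succ,q)$ is the \textbf{environment}. We fix an arbitrary environment and omit it from the notation. We write $q(T)=\sum_{t\in T}q_t$ for $T\subseteq S$, and $J-i$ for $J\setminus\{i\}$. A \textbf{$k$-set} is a set of exactly $k$ schools.

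A \textbf{matching} gives each student a school or $\emptyset$ without exceeding any capacity. It is \textbf{non-wasteful} if every school that a student prefers to his assignment is full. It is \textbf{stable} if no student gets an unacceptable school, and every school that a student prefers to his assignment is filled with students of higher priority. A \textbf{mechanism} $\varphi$ selects a matching $\varphi(P)$ for each preference profile $P$.

\subsection{Mechanisms}

Fix $k$ with $1\le k<|S|$. A student's \textbf{list} consists of his $k$ best acceptable schools in order, or of all his acceptable schools if there are fewer. Let $P^k$ be the profile obtained from $P$ by making the unlisted schools unacceptable.

\begin{definition}
A mechanism is a \textbf{$k$-list mechanism} if
\begin{itemize}
\item[(L1)] it depends only on the lists and gives each student a listed school or $\emptyset$, and
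\item[(L2)] whenever at most $q_s$ students list school $s$, each of them receives $s$ or a school that he prefers to $s$.
\end{itemize}
\end{definition}

We call a mechanism satisfying (L1) \textbf{non-wasteful} or \textbf{efficient} if its outcome is always non-wasteful or Pareto efficient with respect to $P^k$. Efficiency implies non-wastefulness, which implies (L2).

\subsubsection*{Gale-Shapley and serial dictatorship}
The mechanism $GS$ selects the student-optimal stable matching \citep{gs1962}. It is strategy-proof, meaning that no student ever gains by misreporting \citep{df1981,roth1982}. Its constrained version is $GS^k(P)=GS(P^k)$. Under a common priority order this is the serial dictatorship $SD^k$, in which the students in turn take their best listed school with a free seat.

\subsubsection*{Adjusted priorities}
An \textbf{adjusted-priority mechanism} modifies the priorities in light of the lists and selects a matching that is stable for $P^k$ and the modified priorities. We require only that a student who lists $s$ first stay above everyone whom he precedes in $\succ_s$. Examples are the constrained versions of all stable mechanisms and of the Boston, First-Preference-First ($FPF$), Chinese parallel and Taiwan deduction mechanisms \citep[see][]{dpss2022,ap2023}.

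\subsubsection*{Top trading cycles}
Each remaining student points to his best listed school with a free seat, and leaves unmatched if there is none. Each school with a free seat points to its highest-priority remaining student. The students in a cycle leave with the schools they point to, and the step is repeated \citep{as2003}.

\subsubsection*{Improvements of stable matchings}
These mechanisms use the lists to select a matching that every student finds at least as good, under $P^k$, as some stable matching for $P^k$. The constrained version of the mechanism of \citet{kesten2010} is an example.

\section{Results}

We begin with the notion of \citet{bn2020}.

\begin{definition}
School $s$ is \textbf{strategically accessible} to student $i$ with preferences $P_i$ via $\varphi$ if, for some $P_{-i}$ and $P_i'$,
\[
s=\varphi_i(P_i',P_{-i})\mathrel{P_i}\varphi_i(P_i,P_{-i}).
\]
If this happens for no $P_i$, then admission to $s$ is strategy-proof to $i$, and we say that $\varphi$ \textbf{protects} $i$ at $s$. The set of schools at which $\varphi$ protects $i$ is denoted by $B_i(\varphi)$.
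\end{definition}

Mechanism $\psi$ is \textbf{at least as immune} as $\varphi$ if $B_i(\psi)\supseteq B_i(\varphi)$ for all $i$. It \textbf{improves on} $\varphi$ if, in addition, some inclusion is strict. Thus $\psi$ is more immune than $\varphi$ in the sense of \citet{bn2020} when it is at least as immune in every environment and improves on $\varphi$ in some environment.

\subsection{Immunity when priorities are respected}

Call student $i$ \textbf{outranked} at a profile if $j\succ_t i$ whenever another student $j$ lists a school $t$.

\begin{definition}
A $k$-list mechanism \textbf{minimally respects priorities} if, whenever it assigns an outranked student to a school, it also assigns to that school every student who lists it first.
\end{definition}

\begin{proposition}\label{prop-class}
Adjusted-priority mechanisms, top trading cycles and improvements of stable matchings are $k$-list mechanisms that minimally respect priorities.
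\end{proposition}

\begin{theorem}\label{th-priority}
Let $1\le\ell\le k$, and let $\varphi$ be an $\ell$-list mechanism that minimally respects priorities. Every school that is strategically accessible to student $i$ with preferences $P_i$ via $GS^k$ is strategically accessible to him with the same preferences via $\varphi$. In particular, $GS^k$ is at least as immune as $\varphi$.
\end{theorem}

Both statements are proved in the appendix. The choices $\varphi=FPF^k$ and $\varphi=GS^\ell$ give the inclusions in Theorems 1 and 2 of \citet{bn2020}.

\subsection{Immunity under arbitrary mechanisms}

A \textbf{pattern} is a family $B=(B_i)_{i\in I}$ of sets of schools. A mechanism $\varphi$ \textbf{attains} $B$ if $B_i\subseteq B_i(\varphi)$ for all $i$. For a $k$-set $T$, let
\[
X_T=\{i\in I: B_i\not\subseteq T\}
\]
be the set of students who are to be protected at some school outside $T$.

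\begin{theorem}\label{th-frontier}
A pattern is attained by some $k$-list mechanism if and only if
\begin{equation}\label{eq-count}
|X_T|\le q(T)\qquad\text{for every $k$-set } T.
\end{equation}
The mechanism can be chosen so that truth-telling is a dominant strategy for every student with at most $k$ acceptable schools.
\end{theorem}

Necessity is simple. If all members of $X_T$ list $T$, they must all be seated, since an unmatched one could move to a school at which he is to be protected. Sufficiency is harder because the students who must be seated change with $T$. The mechanism therefore has to infer from the reports whom to favor, without letting anyone profit from influencing the inference. Our mechanism lets the students claim seats in a fixed order, and cancels a student's claim once the \textit{other} students' applications suffice to fill every school at which he is to be protected.

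A cancelled claim may leave a seat empty. The next theorem avoids this. Let $\bar q$ be the sum of the $k+1$ smallest capacities.

\begin{theorem}\label{th-efficient}
Suppose that a pattern satisfies \eqref{eq-count} and that $B_i\ne\emptyset$ for fewer than $\bar q$ students. Then it is attained by an efficient $k$-list mechanism.
\end{theorem}

\begin{corollary}\label{cor-equal}
Suppose that more than $k(k+1)$ schools share the smallest capacity. Then a pattern is attained by an efficient $k$-list mechanism if and only if it satisfies \eqref{eq-count}.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{th-frontier}. For sufficiency, let $h>k(k+1)$ schools have the smallest capacity $c$, and let $N=\{i:B_i\neq\emptyset\}$. Draw a $k$-set $T$ uniformly from these $h$ schools. Any given school lies outside $T$ with probability at least $(h-k)/h$, so each member of $N$ lies in $X_T$ with at least this probability. Taking expectations in \eqref{eq-count} gives
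\[
|N|\le \frac{h}{h-k}\,kc<(k+1)c=\bar q,
\]
and Theorem \ref{th-efficient} applies.
\end{proof}

With lists of length three, for example, the corollary covers every district with at least thirteen schools, all of equal size.

We can now identify the mechanisms that cannot be improved. Given a mechanism $\varphi$, call a $k$-set $T$ \textbf{tight} if \eqref{eq-count} holds with equality at $T$ for the pattern $(B_i(\varphi))_{i\in I}$. The intersection of an empty family of sets of schools is taken to be $S$.

\begin{corollary}\label{cor-max}
No $k$-list mechanism improves on the $k$-list mechanism $\varphi$ if and only if, for every student $i$, the set $B_i(\varphi)$ is the intersection of the tight sets that contain it.

If this condition fails, then an efficient $k$-list mechanism improves on $\varphi$, provided that more than $k(k+1)$ schools share the smallest capacity or that $B_i(\varphi)\ne\emptyset$ for at most $\bar q-2$ students.
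\end{corollary}

\begin{proof}
By Theorem \ref{th-frontier}, the pattern of $\varphi$ satisfies \eqref{eq-count}, and $\varphi$ can be improved exactly when some school $s\notin B_i(\varphi)$ can be added to some $B_i(\varphi)$ without violating \eqref{eq-count}. The addition raises $|X_T|$ by one if $B_i(\varphi)\subseteq T$ and $s\notin T$, and leaves it unchanged otherwise. It is therefore allowed exactly when $s$ belongs to every tight set containing $B_i(\varphi)$. For the second statement, apply Corollary \ref{cor-equal} or Theorem \ref{th-efficient} to the enlarged pattern.
\end{proof}

\section{Comparison with Gale-Shapley}

Following \citet{dv2021}, call a set $T$ of schools \textbf{safe} for student $i$ if no matching fills every $t\in T$ with students who precede $i$ in $\succ_t$. Otherwise $T$ is \textbf{unsafe} for $i$. Every subset of an unsafe set is unsafe.

\begin{proposition}\label{prop-gs}
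The set $B_i(GS^k)$ is the intersection of the $k$-sets that are unsafe for $i$. It is nonempty for at most $\bar q$ students.
\end{proposition}

The proof is in the appendix. Together with Corollary \ref{cor-max}, the formula characterizes the environments in which $GS^k$ can be improved, in terms of priorities and capacities alone. The bound shows that, for any capacities, the improvement can be made efficient except possibly when $GS^k$ protects exactly $\bar q-1$ or $\bar q$ students.

\subsection{Common priorities}

Proposition 3 of \citet{bn2020} gives a lower bound on the number of students whom $SD^k$ protects. We show that no mechanism protects more students than $SD^k$ at any school. Let $\hat q_s$ be the sum of the $k$ smallest capacities among the schools other than $s$.

\begin{proposition}\label{prop-sd}
Every $k$-list mechanism protects at most $\min\{|I|,\hat q_s\}$ students at school $s$. Under a common priority order, $SD^k$ meets this bound at all schools simultaneously. In particular, no $k$-list mechanism improves on $SD^k$.
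\end{proposition}

\begin{proof}
The students protected at $s$ belong to $X_T$ for every $k$-set $T$ that avoids $s$, so the bound follows from \eqref{eq-count}. Under a common order, each of the first $\min\{|I|,\hat q_s\}$ students has fewer than $q(T)$ predecessors for every such $T$. All these sets are thus safe for him, and he is protected at $s$ by Proposition \ref{prop-gs}.
\end{proof}

In the stylized Chicago market of \citet{bn2020} there are ten schools of 400 seats. With unrestricted preferences and lists of length four, no rule protects more than 1600 students at any school. Improving on $SD^4$ therefore required longer lists, which is the step that Chicago took in 2010.

\subsection{School-specific priorities}

Suppose that $|S|\ge k+2$, that $|I|\ge q(S)$, and that no student is among the top $q_s$ students of more than one school $s$. For each student, the schools at which he is not in the top group form an unsafe set of at least $k+1$ schools. By Proposition \ref{prop-gs}, $GS^k$ protects no one at any school, and by Theorem \ref{th-priority} neither does any $k$-list mechanism that minimally respects priorities. Every serial dictatorship with a fixed order then improves on $GS^k$. So the hypothesis on priorities cannot be removed from Theorem \ref{th-priority}.

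Nor can another mechanism take the place of $GS^k$ in that theorem. Each student is protected everywhere by a serial dictatorship in which he chooses first. A $k$-list mechanism that is at least as immune as all the others would thus protect everyone everywhere. This violates \eqref{eq-count} as soon as the $k$ smallest schools cannot seat all students.

\section{Immunity in equilibrium}

\citet{bn2020} also consider only those manipulations that lead to an equilibrium. Say that $\varphi$ protects $i$ at $s$ \textbf{in equilibrium} if there are no $P$ and $P_i'$ such that $s=\varphi_i(P_i',P_{-i})\mathrel{P_i}\varphi_i(P)$ and $(P_i',P_{-i})$ is a Nash equilibrium of the reporting game with true preferences $P$. The inclusions in their Theorem 4 extend to the whole class of Theorem \ref{th-priority}.

\begin{theorem}\label{th-eq}
Let $1\le \ell\le k$, and let $\varphi$ be an $\ell$-list mechanism that minimally respects priorities. If $\varphi$ protects $i$ at $s$ in equilibrium, then $GS^k$ protects $i$ at $s$, and hence does so in equilibrium.
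\end{theorem}

Taking $\varphi=GS^k$ shows that the two notions of protection coincide for $GS^k$.

\section{Conclusion}

A district that keeps its list length and minimally respects its priorities can gain no further immunity once it has adopted Gale-Shapley. A district that is willing to depart from its priorities is limited only by the seat count \eqref{eq-count}. With a common priority order, Gale-Shapley already reaches this limit.

Immunity records which manipulations are possible. It does not record how often they occur, a question addressed by \citet{ps2013} and \citet{bn2023}. Other recent work also studies broad classes of mechanisms. \citet{eguchi2026} shows that Gale-Shapley is the only strategy-proof mechanism in a general class with rank-dependent priorities, and \citet{papai2026} asks how many schools a student must list in order to obtain a given one.

One question remains open. Condition \eqref{eq-count} is necessary for a pattern to be attained by a non-wasteful mechanism, but we have proved it sufficient only when fewer than $\bar q$ students are to be protected. We know of no pattern that satisfies \eqref{eq-count} and forces waste.

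\section*{Appendix: Proofs}

\noindent\textit{\underline{Proposition \ref{prop-class}}: The mechanisms of Section 2.1 are $k$-list mechanisms that minimally respect priorities.}

\begin{proof}
All of them satisfy (L1). We check that they are non-wasteful, which gives (L2). We also show that if an outranked student $i$ receives $t$, and $j\ne i$ lists $t$ first, then $j$ receives $t$. Note that $j\succ_t i$.

\textit{Adjusted priorities.} The outcome is stable for the modified priorities, so it is non-wasteful. Student $j$ still precedes $i$ at $t$, so stability requires that $j$ receive $t$.

\textit{Top trading cycles.} A student passes over a listed school only when it is full, so the outcome is non-wasteful. In the cycle containing $i$, let $u$ be the school that points to $i$ and let $h$ be the student who points to $u$. If $h\neq i$, then $h\succ_u i$ because $h$ lists $u$, and $u$ would not point to $i$. Hence $h=i$ and $u=t$. Since $t$ points to $i$, student $j$ left earlier. At that time $t$ had a free seat, so $j$ left with $t$.

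\textit{Improvements.} Let the outcome $\nu$ be at least as good for everyone as the stable matching $\mu$. Call $h$ a mover if $\nu(h)\neq\mu(h)$. Every mover enters a school that is full under $\mu$, and at each such school the entrants are no more numerous than the leavers. Summing over these schools shows that every mover leaves such a school and that each of them has as many entrants as leavers. So full schools stay full, and $\nu$ is non-wasteful.

Suppose that $\nu(j)\neq t$. Then $\mu(j)\ne t$, and stability gives $\mu(i)\neq t$. Thus $i$ is a mover, and another mover $h$ enters the school $\mu(i)$. Student $h$ prefers this school to $\mu(h)$, and he precedes $i$ there because he lists it. This contradicts the stability of $\mu$.
\end{proof}

\noindent\textit{\underline{Theorems \ref{th-priority} and \ref{th-eq}}: $GS^k$ is at least as immune as every $\ell$-list mechanism, $\ell\le k$, that minimally respects priorities, both for fixed preferences and in equilibrium.}

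\medskip

The first lemma is contained in the proof of Theorem 1 of \citet{bn2020}.

\begin{lemma}\label{lem-gs}
If $s$ is strategically accessible to $i$ with preferences $P_i$ via $GS^k$, then $s$ is acceptable but unlisted, and the list of $i$ is a $k$-set that is unsafe for him.
\end{lemma}

\begin{proof}
Let $s=GS^k_i(P_i',P_{-i})\mathrel{P_i}GS_i^k(P)$. If $s$ were on the true list of $i$, he would gain by misreporting to $GS$ at $P^k$, contrary to strategy-proofness. So $s$ is unlisted. Every listed school is better than $s$, so $i$ is unmatched at $GS^k(P)$ and $s$ is acceptable. His list therefore has $k$ schools. By stability, $GS(P^k)$ fills each of them with students who precede $i$.
\end{proof}

\begin{lemma}\label{lem-witness}
Let $\varphi$ be an $\ell$-list mechanism that minimally respects priorities, let $T$ be an $\ell$-set that is unsafe for $i$, and let $s\notin T$. There is a profile $P_{-i}$ at which
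\begin{itemize}
\item[(i)] no report gives $i$ a school in $T$, and
\item[(ii)] if $i$ lists only $s$, he receives $s$ and every other student receives his best outcome.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disjoint sets $N_t$, $t\in T$, where $N_t$ consists of $q_t$ students who precede $i$ at $t$. Let the members of $N_t$ find only $t$ acceptable, and let all remaining students other than $i$ find no school acceptable. Student $i$ is outranked whatever he reports. If he received $t\in T$, so would all $q_t$ members of $N_t$, which is impossible. If he lists only $s$, no school has more applicants than seats, and (ii) follows from (L1) and (L2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-priority} and \ref{th-eq}]
Let $s$ be strategically accessible to $i$ with preferences $P_i$ via $GS^k$. By Lemma \ref{lem-gs}, his $\ell$ best schools form an unsafe set $T$, and $s\notin T$ is acceptable. Take $P_{-i}$ from Lemma \ref{lem-witness}. Under $\varphi$, truth-telling leaves $i$ unmatched and listing only $s$ gives him $s$. This proves Theorem \ref{th-priority}.

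Now replace $P_i$ by preferences that rank the schools of $T$ first, then $s$, then $\emptyset$. Listing only $s$ is still profitable. It is a best response by (i), and the other students' truthful reports are best responses to it by (ii). Thus $\varphi$ does not protect $i$ at $s$ in equilibrium, which proves Theorem \ref{th-eq} by contraposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gs}]
If $s\notin B_i(GS^k)$, Lemma \ref{lem-gs} gives an unsafe $k$-set that avoids $s$. Conversely, given such a set $T$, let $i$ rank the schools of $T$ first, then $s$, then $\emptyset$. Lemma \ref{lem-witness} with $\varphi=GS^k$ shows that $s\notin B_i(GS^k)$.

Let $V$ consist of $k+1$ schools with $q(V)=\bar q$. Suppose that more than $\bar q$ students are protected somewhere, and let each of them find exactly the schools of $V$ acceptable. A stable matching for these untruncated preferences leaves one of them, say $i$, unmatched. Then $V$ is unsafe for $i$. The $k$-subsets of $V$ have empty intersection, so $B_i(GS^k)=\emptyset$, a contradiction.
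\end{proof}

\noindent\textit{\underline{Theorem \ref{th-frontier}}: A pattern is attained by a $k$-list mechanism if and only if it satisfies \eqref{eq-count}.}

\medskip

Say that $i$ \textit{faces the menu} $M\subseteq S$ at $P_{-i}$ if, whatever he reports, he receives his best listed school in $M$, or $\emptyset$ if he lists none.

\begin{lemma}\label{lem-menu}
Suppose that at every $P_{-i}$, either
\begin{itemize}
\item[(a)] no report gives $i$ a school in $B_i$, or
\item[(b)] $i$ faces a menu $M$ with $|S\setminus M|<k$.
\end{itemize}
Then $i$ is protected at every school in $B_i$.
\end{lemma}

\begin{proof}
In case (a) no manipulation leads to $B_i$. In case (b), fewer than $k$ schools are better than his best school in $M$. If this school is acceptable, it is therefore on his true list and he receives it. If it is not, he receives $\emptyset$. Either way, truth-telling gives him the best element of $M\cup\{\emptyset\}$, and no manipulation is profitable.
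\end{proof}

\begin{proof}[Proof of Theorem \ref{th-frontier}]
\textbf{Necessity.} Suppose that $\varphi$ attains $B$ and that $|X_T|>q(T)$ for some $k$-set $T$. Let each $i\in X_T$ rank the schools of $T$ first, then some $s_i\in B_i\setminus T$, then $\emptyset$. Let the other students find no school acceptable. By (L1), some $i\in X_T$ is unmatched. No one lists $s_i$, so by (L2) he obtains $s_i$ by listing it alone. Hence he is not protected at $s_i$, a contradiction.

\textbf{Sufficiency.} Let $B$ satisfy \eqref{eq-count}. Number the students $1,\dots,n$ and put $I_i=\{1,\dots,i-1\}$. Given the lists and a set $J\subseteq I$, define
\[
W(J)=\{t\in S:\text{at least $q_t$ members of $J$ list $t$}\}.
\]
This set is increasing in $J$. The mechanism has two stages.

\textit{Stage 1.} For $i=1,\dots,n$ in turn, say that a student $j<i$ \textit{holds} school $t$ against $i$ if $j$ has claimed $t$ and
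\begin{equation}\label{eq-hold}
B_j\not\subseteq W(I_i-j)\cup\{t\}.
\end{equation}
School $t$ is \textit{closed} to $i$ if at least $q_t$ students hold it against him, and \textit{open} otherwise. Student $i$ \textit{claims} his best listed open school, if there is one.

\textit{Stage 2.} Call $i$ \textit{active} if $B_i\not\subseteq W(I-i)$, and let
\[
M_i=\begin{cases}
\{t\in S: t\text{ is open to }i\}&\text{if $i$ is active},\\
S\setminus W(I-i)&\text{otherwise}.
\end{cases}
\]
Student $i$ receives his best listed school in $M_i$, or $\emptyset$ if there is none. In particular, an active student receives exactly what he claimed.

\textbf{Fact 1:} \textit{No capacity is exceeded.}

This is clear for a school $t$ listed by at most $q_t$ students. If more than $q_t$ students list $t$, then $t\in W(I-j)$ for every $j$, so only active students receive $t$. Suppose that more than $q_t$ of them do, and let $i$ be the last. Every other recipient $j$ precedes $i$ in the numbering and has claimed $t$. He satisfies \eqref{eq-hold}, because he is active and $W(I_i-j)\cup\{t\}\subseteq W(I-j)$. Hence $t$ is closed to $i$, a contradiction.

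\textbf{Fact 2:} \textit{The mechanism satisfies (L1) and (L2).}

Property (L1) holds by construction. A school $t$ that is closed to $i$ is listed by at least $q_t$ earlier students, so it belongs to $W(I-i)$. Therefore $M_i\supseteq S\setminus W(I-i)$, whether or not $i$ is active. If $i$ is one of at most $q_s$ students who list $s$, then $s\notin W(I-i)$, and so $s\in M_i$. This gives (L2).

\textbf{Fact 3:} \textit{Student $i$ faces the menu $M_i$.}

The set of schools open to $i$ depends only on the lists of $I_i$, and $W(I-i)$ depends only on the lists of $I-i$. So $M_i$ does not depend on his own report. In particular, truth-telling is dominant for him if he has at most $k$ acceptable schools.

\textbf{Fact 4:} \textit{If $i$ is active, then fewer than $k$ schools are closed to him.}

Suppose that every school in a $k$-set $T$ is closed to $i$. Then $T\subseteq W(I-i)$. Since $i$ is active, $i\in X_T$. For each $t\in T$ choose a set $H_t$ of $q_t$ students who hold $t$ against $i$. These sets are disjoint, because a student claims at most one school.

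Let $j\in H_t$. For every $u\in T\setminus\{t\}$, the $q_u$ members of $H_u$ belong to $I_i-j$ and list $u$. Hence $T\subseteq W(I_i-j)\cup\{t\}$, and \eqref{eq-hold} gives $j\in X_T$. Thus $X_T$ contains $i$ and $q(T)$ earlier students, contrary to \eqref{eq-count}.

To finish, fix $P_{-i}$, which determines whether $i$ is active. If he is not, then $M_i\cap B_i=\emptyset$ and case (a) of Lemma \ref{lem-menu} holds. If he is, case (b) holds by Facts 3 and 4. So the mechanism attains $B$.
\end{proof}

\noindent\textit{\underline{Theorem \ref{th-efficient}}: A pattern that satisfies \eqref{eq-count} and has $B_i\neq\emptyset$ for fewer than $\bar q$ students is attained by an efficient $k$-list mechanism.}

\medskip

Fix an order of the students. Given the lists and $J\subseteq I$, let $\sigma(J)$ be the run of serial dictatorship in which only the members of $J$ take part, in this order. The \textit{occupancy} at a point of the order is the vector $x=(x_t)_{t\in S}$ counting the seats taken so far. We write $|x|=\sum_t x_t$.

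\begin{lemma}\label{lem-runs}
Suppose that two runs have occupancies $x\le x'$ at some point of the order, and that every later participant of the first run also takes part in the second. Then $x\le x'$ at every later point. Moreover, $|x'|-|x|$ can increase only at a student who takes part in the second run alone, and then by at most one.
\end{lemma}

\begin{proof}
Both statements are clear at a student who takes part in the second run alone. Consider a student who takes part in both. Every school with a free seat under $x'$ has one under $x$. So if he takes a seat in the second run, he takes one in the first, and $|x'|-|x|$ does not increase. Suppose that he takes $t$ in the first run. If $t$ has a free seat under $x'$, he takes it in the second run too. Otherwise $x'_t=q_t\ge x_t+1$. In both cases the inequality is preserved.
\end{proof}

In particular, if $J\subseteq J'$, then $\sigma(J')$ fills every school that $\sigma(J)$ fills. We use this repeatedly.

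\begin{lemma}\label{lem-stop}
Let $i\in K\subseteq I$, and suppose that $\sigma(K-i)$ fills fewer than $k$ schools. Let $M$ be the set of schools with a free seat at the turn of $i$ in $\sigma(K)$.
\begin{itemize}
\item[(i)] The set $M$ does not depend on the report of $i$, and $|S\setminus M|<k$.
\item[(ii)] If $J\subseteq K$ and $\sigma(J)$ fills at least $k$ schools, then $i\in J$, and $i$ has the same outcome in $\sigma(J)$ as in $\sigma(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\sigma(K)$ and $\sigma(K-i)$ agree before the turn of $i$. In (ii), $J\subseteq K-i$ would imply that $\sigma(K-i)$ fills at least $k$ schools. So $i\in J$.

By Lemma \ref{lem-runs}, every school in $M$ has a free seat at his turn in $\sigma(J)$. His two outcomes can therefore differ only if he takes some $y\notin M$ in $\sigma(J)$. But $y$ is already full at that point of $\sigma(K-i)$. So even after he has taken $y$, the occupancy of $\sigma(J)$ is at most that of $\sigma(K-i)$. By Lemma \ref{lem-runs}, $\sigma(K-i)$ then fills at least $k$ schools, a contradiction.
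\end{proof}

\begin{proof}[Proof of Theorem \ref{th-efficient}]
Let $N=\{i:B_i\ne\emptyset\}$. Since $|N|<\bar q$, no run among members of $N$ fills more than $k$ schools. For each $k$-set $T$, fix in advance a chain
\[
X_T=J^T_0\subset J^T_1\subset\dots\subset J^T_{p(T)}=N
\]
that adds one student at a time, with $p(T)=0$ if $X_T=N$.

The mechanism first selects a set $J\subseteq N$. If $\sigma(N)$ fills fewer than $k$ schools, then $J=N$. Otherwise the schools that $\sigma(N)$ fills form a $k$-set $T$, and $J$ is the first set in the chain of $T$ such that $\sigma(J)$ fills $T$. The outcome is that of the serial dictatorship in which the members of $J$ choose first and the other students follow, each group in the fixed order. Every outcome of a serial dictatorship is Pareto efficient for $P^k$, so this is an efficient $k$-list mechanism.

Fix $i\in N$ and $P_{-i}$. We verify the hypothesis of Lemma \ref{lem-menu}. The division into cases below does not depend on the report of $i$.

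\textbf{Case 1:} \textit{$\sigma(N-i)$ fills fewer than $k$ schools.}

Whatever $i$ reports, either $J=N$ or $\sigma(J)$ fills $k$ schools. By Lemma \ref{lem-stop} with $K=N$, he belongs to $J$ and has the same outcome as in $\sigma(N)$. He thus faces the menu $M$ of that lemma, and (b) holds.

\textbf{Case 2:} \textit{$\sigma(N-i)$ fills a $k$-set $T$.}

Whatever $i$ reports, $\sigma(N)$ fills $T$ and no other school, so the chain of $T$ is used. We drop the superscript $T$. Let $r$ be the least index such that $\sigma(J_r-i)$ fills $T$. This index does not depend on the report of $i$, and $J\subseteq J_r$ for every report.

Suppose first that $i\notin J_r$. Then $i\notin X_T$, so $B_i\subseteq T$. Moreover $i\notin J$, so $T$ is full before he chooses. Hence (a) holds.

Suppose now that $i\in J_r$. Then $r\geq1$, since otherwise $J_r-i=X_T-i$ would have fewer than $q(T)$ members by \eqref{eq-count}. Also $i\in J_{r-1}$, since otherwise $J_r-i=J_{r-1}-i$, contrary to the minimality of $r$. Put $K=J_{r-1}$. The schools that $\sigma(K-i)$ fills form a proper subset of $T$, so Lemma \ref{lem-stop} applies to $K$. To obtain (b), it suffices to show that for every report the mechanism gives $i$ his outcome in $\sigma(K)$. If $J\subseteq K$, this is part (ii) of that lemma.

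It remains to consider a report for which $J=J_r$. For such a report, $\sigma(K)$ does not fill $T$. Let $x$ and $x'$ be the occupancies of $\sigma(K)$ and $\sigma(J_r)$ just before the turn of $i$. By Lemma \ref{lem-runs},
\[
x\le x'\qquad\text{and}\qquad |x'|\le|x|+1.
\]
Suppose that his outcomes in the two runs differ. Then in $\sigma(K)$ he takes a school $y$ that is full under $x'$. Hence $x'$ is obtained from $x$ by adding one seat at $y$. In particular $x'\ne x$, so the single student in $J_r\setminus K$ comes before $i$.

Just after the position of $i$, the runs $\sigma(K)$ and $\sigma(J_r-i)$ therefore have the same occupancy $x'$ and the same remaining participants. So they fill the same schools. But $\sigma(J_r-i)$ fills $T$ and $\sigma(K)$ does not, a contradiction. Thus (b) holds.

By Lemma \ref{lem-menu}, the mechanism attains $B$.
\end{proof}

\end{document}
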